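\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{{\scshape Theorem}}[section]
\newtheorem{lemma}[theorem]{{\scshape Lemma}}
\newtheorem{corollary}[theorem]{{\scshape Corollary}}
\newtheorem{example}[theorem]{{\scshape Example}}

\begin{document}
\title{A short proof of Nasybullov's theorem on the additive group of a two-sided skew brace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nasybullov proved that a two-sided skew brace whose multiplicative group is nilpotent of class $k$ has a solvable additive group of derived length at most $2k$. Trappeniers improved the bound to $n+1$, where $n$ is the derived length of the multiplicative group. We deduce both results from one identity, which is obtained by substituting the right distributive law into the left one. The proof uses no ideals, no quotient or opposite skew braces, and no induction.

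We also give a short proof of Nasybullov's theorem in the converse direction, which passes from properties of the additive group to properties of the multiplicative group.
\end{abstract}

\section{Introduction}
Let $A$ be a set carrying two group structures $A_{\oplus}=(A,\oplus)$ and $A_{\odot}=(A,\odot)$, called \textit{additive} and \textit{multiplicative}, and write $\ominus a$ for the additive inverse of $a$. One says that $A$ is \textit{a skew brace} if
\begin{equation}\label{left}
a\odot(b\oplus c)=(a\odot b)\ominus a\oplus(a\odot c)
\end{equation}
for all $a,b,c\in A$, and that it is \textit{two-sided} if, in addition,
\begin{equation}\label{right}
(a\oplus b)\odot c=(a\odot c)\ominus c\oplus(b\odot c)
\end{equation}
for all $a,b,c\in A$. These structures come from the study of set-theoretic solutions of the Yang--Baxter equation. The case of abelian $A_{\oplus}$ is due to Rump \cite{Rum}, and the general notion to Guarnieri and Vendramin \cite{GuaVen}.

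Problem 19.90 of the Kourovka notebook \cite{kt} asks whether $A_{\odot}$ can be non-solvable when $A_{\oplus}$ is solvable, and whether $A_{\oplus}$ can be non-solvable when $A_{\odot}$ is nilpotent. Both are possible. Examples of the first kind were found in \cite{Nas}, and finite ones in \cite{DiFeTr}. An example of the second kind was recently given in \cite{LiNaGo}. For two-sided skew braces the second possibility is excluded by a theorem of Nasybullov \cite[Theorem 4.6]{Nas}.

\begin{theorem}\label{nas}
If the multiplicative group of a two-sided skew brace is nilpotent of class $k$, then its additive group is solvable of derived length at most $2k$.
\end{theorem}

The original proof is an induction on $k$, based on a long verification that a certain subgroup built from the center of $A_{\odot}$ is an ideal. The simplest earlier proof that we know is due to Trappeniers \cite[Theorem 4.11]{Tra}, and it gives more.

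\begin{theorem}\label{tra}
If the multiplicative group of a two-sided skew brace is solvable of derived length $n$, then its additive group is solvable of derived length at most $n+1$.
\end{theorem}

Trappeniers takes the ideal $A^2$ of \cite{CedSmoVen} and the corresponding ideal $A^2_{\rm op}$ of the opposite skew brace, and shows that they commute additively. He then represents $A/(A^2\cap A^2_{\rm op})$ as a subdirect product of a trivial and an almost trivial skew brace, and compares the derived lengths of its two groups.

In this note we prove both theorems using one identity and one subgroup. The identity (Lemma \ref{key}) computes an additive conjugate, and a parameter occurs on one side of it only. One value of the parameter shows that the subgroup is normal. Varying the parameter shows that additive conjugation on this subgroup is an anti-homomorphism of the \emph{multiplicative} group. The whole proof consists of Lemma \ref{key} and Theorem \ref{main}, and it can be read independently of everything else. We also reprove the other theorem of \cite{Nas}, which goes from $A_{\oplus}$ to $A_{\odot}$ (Theorem \ref{converse}).

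\section{Definitions and known results}
Let $A$ be a skew brace and let $0$ be the unit of $A_{\oplus}$. Taking for $a$ in (\ref{left}) the unit of $A_{\odot}$, we see that this unit is also $0$. As in \cite{CedSmoVen}, put
$$a*x=\ominus a\oplus(a\odot x)\ominus x,\qquad\text{so that}\qquad a\odot x=a\oplus(a*x)\oplus x.$$

For a group $G$ we write $G^{(i)}$ for the terms of the derived series, starting from $G^{(0)}=G$, and $\gamma_i(G)$ for the terms of the lower central series, starting from $\gamma_1(G)=G$. No theorem about skew braces is assumed in our proofs. We use the following textbook facts about groups (see \cite{Rob}); the last three are needed only for Theorem \ref{converse}.
\begin{enumerate}
\item[(a)] A nilpotent group of class $k\geq1$ has derived length at most $\lfloor\log_2k\rfloor+1$.
\item[(b)] A group of order $p^m$, where $p$ is prime, is nilpotent of class at most $m$.
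\item[(c)] Finite solvable groups and finitely generated nilpotent groups are polycyclic, that is, they are solvable and all their subgroups are finitely generated.
\item[(d)] A finitely generated group has finitely many subgroups of each finite index.
\end{enumerate}

\section{Examples}
The following known examples are not used in the proofs. They indicate what a proof of Theorem \ref{nas} has to cover.

\begin{example}\label{triv}{\rm
A group $(G,\oplus)$ becomes a two-sided skew brace under $a\odot b=a\oplus b$ (\textit{the trivial} skew brace), and also under $a\odot b=b\oplus a$ (\textit{the almost trivial} one). The identity map $A_{\odot}\to A_{\oplus}$ is a homomorphism in the first case and an anti-homomorphism in the second. A map of each kind appears in the proof of Theorem \ref{main}.}
\end{example}

\begin{example}\label{fact}{\rm
Let $G=BC$ be a product of two subgroups with $B\cap C=1$. Take the operation of $G$ as $\oplus$, and put $(bc)\odot x=bxc$ for $b\in B$, $c\in C$, $x\in G$. This gives a skew brace with $A_{\odot}\cong B\times C$ \cite[Theorem 3.3]{SmoVen}. If $B$ and $C$ are abelian, then it is two-sided, and Theorem \ref{nas} says that $G$ is metabelian. So the case $k=1$ already contains It\^o's theorem \cite{Ito} for exact factorizations. The group $G=S_3$ shows that the bound $2$ is attained.}
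\end{example}

The construction of Example \ref{fact} is used in \cite{LiNaGo} to obtain a skew brace with $A_{\odot}$ nilpotent of class $2$ and $A_{\oplus}$ non-solvable. Thus equality (\ref{right}) cannot be omitted from Theorem \ref{nas}.

\section{Two-sided skew braces}
We first pass from $A_{\oplus}$ to $A_{\odot}$. The next statement is observed in the proof of \cite[Corollary 4.2]{Nas}; here is a direct argument.

\begin{lemma}\label{char}
Let $A$ be a two-sided skew brace and $H$ a characteristic subgroup of $A_{\oplus}$. Then $H$ is a normal subgroup of $A_{\odot}$, and it has the same cosets in both groups.
\end{lemma}
\noindent\textbf{Proof.} By (\ref{left}) and (\ref{right}), the bijections $x\mapsto\ominus a\oplus(a\odot x)$ and $x\mapsto(x\odot a)\ominus a$ are automorphisms of $A_{\oplus}$. They preserve $H$, so
$$a\odot H=a\oplus H=H\oplus a=H\odot a$$
for all $a\in A$. For $a\in H$ this gives $a\odot H=H$, so $H$ is a subgroup of $A_{\odot}$, and the rest follows.\hfill$\square$

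\medskip
The following theorem is \cite[Theorem 4.3]{Nas}, whose first two items concern finite solvable and finitely generated nilpotent groups. By (c) both are covered by item 1 below. This form is also a consequence of \cite[Theorem 4.20]{Tra}, which rests on a theorem of Watters on radical rings \cite{Wat}. We keep Nasybullov's idea of reducing modulo many primes. Using prime powers lets us treat the finite and the torsion-free parts together, without his appeal to \cite[Corollary 1.23]{SmoVen}. The argument for the residual properties is his.

\begin{theorem}\label{converse}
Let $A$ be a two-sided skew brace with finitely generated additive group.
\begin{enumerate}
\item If $A_{\oplus}$ is polycyclic, then $A_{\odot}$ is solvable.
\item If $A_{\oplus}$ is residually nilpotent, then $A_{\odot}$ is residually solvable.
\item If $A_{\oplus}$ is residually finite, then $A_{\odot}$ is residually finite.
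\end{enumerate}
\end{theorem}
\noindent\textbf{Proof.} Let $L\leq H$ be characteristic subgroups of $A_{\oplus}$ such that $V=H_{\oplus}/L$ is abelian and generated by $r$ elements. Choose $e\geq1$ so that the order of the torsion subgroup of $V$ is not divisible by $p^{e+1}$ for any prime $p$. Decomposing $V$ into cyclic groups, we see that $\bigcap_p p^eV=0$. The preimage $L_p$ of $p^eV$ in $H$ is characteristic in $A_{\oplus}$, and its index in $H$ divides $p^{er}$. By Lemma \ref{char} and (b), the group $H_{\odot}/L_p$ is nilpotent of class at most $er$. Hence $\gamma_{er+1}(H_{\odot})\subseteq\bigcap_pL_p=L$, and $H_{\odot}/L$ is nilpotent.

Now let $K$ be a characteristic subgroup of $A_{\oplus}$ with $A_{\oplus}/K$ polycyclic. Applying the previous paragraph to consecutive terms of the series $A_{\oplus}^{(i)}\oplus K$, we find that $A_{\odot}/K$ is solvable. Item 1 is the case $K=0$. For item 2, let $K$ run over the subgroups $\gamma_i(A_{\oplus})$, which have trivial intersection and, by (c), polycyclic quotients.

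For item 3, let $K_m$ be the intersection of all subgroups of index at most $m$ in $A_{\oplus}$. It is characteristic, and has finite index by (d). By Lemma \ref{char} it is a normal subgroup of finite index in $A_{\odot}$, and $\bigcap_mK_m=0$.\hfill$\square$

\medskip
We now turn to the main theorem. Nothing proved above is needed for it.

\begin{lemma}\label{key}
Let $A$ be a two-sided skew brace, $a,b,x,y\in A$, and $t=(b\odot x)\ominus b$. Then
\begin{equation}\label{conj}
t\oplus(a*y)\ominus t=\ominus(a*x)\oplus\big(a*(x\oplus y)\big).
\end{equation}
\end{lemma}
\noindent\textbf{Proof.} Equality (\ref{right}) says that $(a\oplus b)\odot z=a\oplus(a*z)\oplus(b\odot z)$. Substitute this into the three products of the following instance of (\ref{left}):
$$(a\oplus b)\odot(x\oplus y)=\big((a\oplus b)\odot x\big)\ominus b\ominus a\oplus\big((a\oplus b)\odot y\big).$$
The result is
$$a\oplus\big(a*(x\oplus y)\big)\oplus\big(b\odot(x\oplus y)\big)=a\oplus(a*x)\oplus t\oplus(a*y)\oplus(b\odot y).$$
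Since $b\odot(x\oplus y)=t\oplus(b\odot y)$ by (\ref{left}), cancellation gives (\ref{conj}).\hfill$\square$

\begin{theorem}\label{main}
Let $A$ be a two-sided skew brace. If $A_{\odot}$ is solvable of derived length at most $n$, then $A_{\oplus}^{(n)}$ is abelian. In other words, $A_{\oplus}$ is solvable of derived length at most $n+1$.
\end{theorem}
\noindent\textbf{Proof.} Let $N$ be the subgroup of $A_{\oplus}$ generated by all the elements $a*y$. For $b=0$ we have $t=x$, so (\ref{conj}) shows that $N$ is normal in $A_{\oplus}$. Let
$$\pi:A_{\oplus}\to A_{\oplus}/N,\qquad \varphi:A_{\oplus}\to{\rm Aut}(N)$$
be the natural projection and the conjugation action $\varphi(x)(u)=x\oplus u\ominus x$.

The right side of (\ref{conj}) does not depend on $b$, so $\varphi\big((b\odot x)\ominus b\big)=\varphi(x)$. Also $b\odot x=b\oplus(b*x)\oplus x$ with $b*x\in N$. Therefore
\begin{equation}\label{two}
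\varphi(b\odot x)=\varphi(x)\varphi(b),\qquad \pi(b\odot x)=\pi(b)\pi(x).
\end{equation}
Thus the groups $\varphi(A)$ and $\pi(A)$ are homomorphic images of $A_{\odot}$ (the first under $x\mapsto\varphi(x)^{-1}$), and both have derived length at most $n$. Hence $A_{\oplus}^{(n)}$ lies in $\ker\pi\cap\ker\varphi$, which is the center of $N$.\hfill$\square$

\medskip
This proves Theorem \ref{tra}. Together with (a) it gives Theorem \ref{nas}, whose case $k=0$ is trivial.

\begin{corollary}\label{cor}
Let $A$ be a two-sided skew brace with $A_{\odot}$ nilpotent of class $k\geq1$. Then $A_{\oplus}$ is solvable of derived length at most $\lfloor\log_2k\rfloor+2\leq2k$.
\end{corollary}

When $A_{\odot}$ is abelian, (\ref{right}) follows from (\ref{left}). So we also recover \cite[Corollary 4.7]{Nas}: every skew brace with abelian multiplicative group has metabelian additive group.

\medskip
Let us compare the proof with the earlier ones. The idea of expanding $(a\oplus b)\odot(x\oplus y)$ comes from \cite[Lemma 4.5]{Nas}. Trappeniers \cite[Lemma 4.1]{Tra} used it to show that $N=A^2$ commutes with $A^2_{\rm op}$, and his argument also places $A_{\oplus}^{(n)}$ in the center of $N$. Identity (\ref{conj}) merges this commutation relation with the standard formula for $a*(x\oplus y)$, which is its case $b=0$. The simplification comes from leaving $a*(x\oplus y)$ unexpanded and reading the result as a formula for $\varphi$. One calculation then gives both the normality of $N$ and the first equality in (\ref{two}). As a result, we need neither the theorem of \cite{CedSmoVen} that $A^2$ is an ideal, nor the opposite skew brace and its ideal $A^2_{\rm op}$, nor the subdirect decomposition of \cite[Section 3]{Tra}. Indeed, the derivation of (\ref{two}) uses only (\ref{left}), (\ref{right}) and $0\odot x=x$; it does not even use that $\odot$ is associative or has inverses.

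\end{document}
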